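\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Partial fillings and Giroux torsion in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moreno's theorem that certain $5$-dimensional contact manifolds admit no exact symplectic cobordism to a manifold with Giroux torsion. We fill in part of the concave end, and show that holomorphic spheres stay away from the part left open. The only moduli spaces involved are those of simple closed spheres. The proof needs no SFT compactness, intersection theory of punctured curves, gluing or virtual techniques.
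\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Moreno's article \cite{Mo}, which comes from his thesis \cite{MoT}. It obstructs exact cobordisms from a family of contact $5$-manifolds $M$ to manifolds with Giroux torsion. As a consequence, these manifolds, which are tight and not strongly fillable \cite{MoA}, have no Giroux torsion. Our purpose is to give a simpler proof.

The argument in \cite{Mo} follows a family of holomorphic cylinders down a hypothetical cobordism, and its difficulty is that they may break along $M$. The broken curves are located by higher-dimensional Siefring intersection theory and then classified. They are cancelled in pairs by means of coherent orientations and obstruction bundle gluing, which in turn needs a transversality theorem for multiple covers.

We arrange that nothing breaks along $M$. The manifold $M$ differs from the boundary of a product Liouville domain in only one piece. We glue in this domain along the part they have in common, and leave a hole at the remaining piece. If the filling is attached through a long neck, the relevant holomorphic spheres cannot come near the hole. It then serves as well as a compact filling would, and the usual proof that Giroux torsion obstructs fillings applies.

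\subparagraph*{On the method.} That usual proof is due to Massot--Niederkr\"uger--Wendl \cite{MNW}. They cap off a torsion domain so as to produce holomorphic spheres, extending constructions of Gay \cite{Gay} and Wendl \cite{Wen} in dimension $3$. Section \ref{cap} is a version of their cap, written as a symplectic cut. The final count of spheres along an arc goes back to McDuff \cite{McD}; see \cite{GZ} for the use of spheres in cobordisms with a concave end.

The homotopy restrictions on Reeb orbits in Lemma \ref{orbits} are those used in \cite{Mo}, following Latschev--Wendl \cite{LW}. Lemma \ref{barrier} is an integrated maximum principle in the spirit of \cite{AS}, for an almost complex structure like those used on sutured manifolds \cite{CGHH}. That a curve in a long neck comes close to Reeb orbits is Hofer's principle \cite{Hof}, and we need only a weak form of it, obtained by slicing along level sets (cf.\ \cite{CM1}). The contribution of this paper is the partial filling, together with the confinement result, Proposition \ref{confine}.

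Later work approaches such obstructions through algebraic planar torsion, an invariant defined from rational SFT by Moreno--Zhou \cite{MZ} and computed for many examples by Zhou \cite{Zh}. That theory is far more general, but it rests on virtual counts of punctured curves. We do not use it.

\subparagraph*{Statement of results.} Let $X$ be a closed oriented hyperbolic surface and $Y=ST^*X$. By \cite{McD}, $V=Y\times[-1,1]$ is a Liouville domain for a form $\alpha$ whose restrictions $\alpha_\pm$ to $Y_\pm=Y\times\{\pm1\}$ are, up to constant factors, a prequantization form $\alpha_+$ and the canonical form $\alpha_-$. Thus the Reeb field $R_+$ rotates the fibers of $Y\to X$, and $R_-$ generates the geodesic flow.

Let $\Sigma=\Sigma_-\cup_\Gamma\Sigma_+$ be a closed orientable surface of genus $g\geq k$. Here $\Gamma$ consists of $k$ circles, $\Sigma_\pm$ are connected, and $\Sigma_-$ has genus zero. The decomposition
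\begin{equation}\label{decomp}
M=Y\times\Sigma=(Y_-\times\Sigma_-)\cup(V\times\Gamma)\cup(Y_+\times\Sigma_+)
\end{equation}
determines the contact structure $\xi_k$ of \cite{MoA,Mo}, which we recall in Section \ref{model}.

Following \cite{MNW}, a contact $5$-manifold has \emph{Giroux torsion} if it contains a domain $Y_0\times[0,2\pi]\times S^1$ on which the contact structure is the kernel of
$$
\lambda_{GT}=\frac{1+\cos r}{2}\,\beta_++\frac{1-\cos r}{2}\,\beta_-+\sin r\,d\varphi .
$$
Here $(\beta_+,\beta_-)$ is a Liouville pair on a closed $3$-manifold $Y_0$, which need not be related to $Y$. We use only that $\beta_\pm$ and $\lambda_{GT}$ are contact forms.

\begin{thm}[Moreno \cite{Mo}]\label{main}
Suppose that $k\geq3$, and that the contact $5$-manifold $(M_0,\xi_0)$ has Giroux torsion. Then no exact symplectic cobordism has concave end $(M,\xi_k)$ and convex end $(M_0,\xi_0)$.
\end{thm}

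The trivial cobordism is exact, and a Lutz--Mori twist inserts a torsion domain. So we recover:

\begin{cor}[\cite{Mo}]
For $k\geq3$, the manifold $(M,\xi_k)$ has no Giroux torsion. Nor is it the concave end of an exact cobordism whose convex end is obtained from it by an $l$-fold Lutz--Mori twist, $l\geq1$.
\end{cor}

\section*{Guide to the document}

Section \ref{sec2} builds the partial filling and proves two lemmas about it. In Section \ref{cap} we cap off the convex end. The confinement of spheres is proved in Section \ref{hole}, and Theorem \ref{main} in Section \ref{proof}.

\paragraph*{Basic notions.} Contact structures are cooriented. The symplectization of a contact form $\Lambda$ on $M$, with Reeb field $R$, is $(\mathbb R\times M,d(e^t\Lambda))$. A compatible almost complex structure on it is \emph{cylindrical} if it is invariant under translation, preserves $\ker\Lambda\subset TM$, and sends $\partial_t$ to $R$.

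Besides Gray stability and symplectic cuts \cite{Ler}, we use the following standard facts. In them, $J$ is a compatible almost complex structure on a symplectic $6$-manifold.

\begin{enumerate}
\item \emph{Gromov compactness} \cite[Ch.~5]{MS}. A sequence of $J$-spheres in a fixed homology class, with images in a compact set, has a subsequence converging to a stable map in that class.

\item \emph{Transversality} \cite[\S\S3.2, 3.4, 6.2]{MS}. Let $O$ be a relatively compact open set. After a generic perturbation of $J$ in $O$, the simple spheres in a class $A$ which meet $O$ are regular, and form a manifold of dimension $2c_1(A)$ modulo reparametrization. The pairs of simple spheres of total class $A$, joined at a node, which have distinct images and both meet $O$, form a manifold of dimension $2c_1(A)-2$.\footnote{The node need not lie in $O$. Restrict the universal linearized operator to variations vanishing at the node. An element of its cokernel vanishes on an open subset of each sphere, and hence everywhere, by unique continuation in the complement of the node.}

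\item \emph{Monotonicity} \cite[\S4.3]{Sik}. Fix a compact set and an open neighbourhood of it. A nonconstant compact connected $J$-curve which meets the set, and has its boundary outside the neighbourhood, has area at least $\hbar>0$. The constant depends only on these two sets and on the data $(\omega,J)$ over them.

\item \emph{Positivity of intersections} \cite[\S7]{CM2}. A $J$-sphere not contained in a properly embedded $J$-complex submanifold of codimension $2$ meets it in finitely many points, each of positive index.

\item \emph{Maximum principle} \cite{McD}. Let $B=\{s=T\}$ be a boundary hypersurface, with $s$ increasing outwards. It is \emph{$J$-convex} if $-d(ds\circ J)$ is positive on the complex lines in $TB$. In that case no nonconstant $J$-sphere touches $B$.
\end{enumerate}

\section{Model contact manifolds: a partial filling}\label{sec2}

\subsection{Construction of the model}\label{model}

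The completion $\widehat V$ contains disjoint open sets $C_\pm=(0,\infty)\times Y_\pm$, on which $\alpha=x\alpha_\pm$ with $x\in(0,\infty)$. Make $\Sigma_\pm$ into Liouville domains, with forms $\lambda_\pm$ that both restrict to $d\theta$ on $\Gamma$. Each completion $\widehat\Sigma_\pm$ contains $(0,\infty)\times\Gamma$, on which $\lambda_\pm=y\,d\theta$ with $y\in(0,\infty)$. Extended by zero, $x$ and $y$ are continuous proper functions on $\widehat V$ and $\widehat\Sigma_\pm$. Form the union
$$
SM=(C_-\times\widehat\Sigma_-)\cup\big(\widehat V\times(0,\infty)\times\Gamma\big)\cup(C_+\times\widehat\Sigma_+)
$$
along the overlaps $C_\pm\times(0,\infty)\times\Gamma$. It carries the Liouville form $\lambda=\alpha+\lambda_\pm$, whose flow multiplies $x$ and $y$ by $e^t$.

Choose a function $H(x,y)$ on $[0,\infty)^2$ which is smooth away from the origin, homogeneous of degree one, nondecreasing in each variable, and equal to $\max(x,y)$ outside the sector $\frac12<x/y<2$. It defines a smooth positive function on $SM$. The level set $\{H=1\}$ is the manifold \eqref{decomp} with its corners rounded, and we put
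$$
M=\{H=1\},\qquad \Lambda=\lambda|_M,\qquad \xi_k=\ker\Lambda .
$$
This is the double completion construction \cite{LVW}, by which $\xi_k$ is defined in \cite[\S2.1]{MoA}. By Gray stability, the result is unaffected by the choice of rounding, by small perturbations, or by positive constant factors in front of $\alpha$ and $\lambda_\pm$. The Liouville flow identifies $SM$ with $\mathbb R\times M$, so that $H=e^t$ and $\lambda=e^t\Lambda$.

\subsection{A filling with a hole}

We compare $SM$ with the product $(\widehat V\times\widehat\Sigma_-,\,\lambda=\alpha+\lambda_-)$, on which $H(x,y)$ is a proper function. Choose a smooth, positive, nondecreasing function $\psi(y)$ which is constant near $0$ and equals $y$ for $y\geq1$. On both manifolds, define the continuous function
$$
\rho=\begin{cases}x/\psi(y)&\text{over }C_+,\\ 0&\text{elsewhere.}\end{cases}
$$
In either manifold,
\begin{equation}\label{overlap}
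0<\rho<\tfrac12\ \text{ and }\ H>1\quad\Longrightarrow\quad H=y>1\ \text{ and }\ \rho=x/y .
\end{equation}
Indeed, $y\leq1$ would give $x<\frac12$, and hence $H\leq H(\frac12,1)=1$. So the open set $\{\rho<\frac12,\ H>1\}$ is the same in both. Along this set, we glue
$$
P=\{\rho<\tfrac12\}\subset\widehat V\times\widehat\Sigma_-\qquad\text{to}\qquad N=\{H>1\}=(0,\infty)\times M\subset SM .
$$
The result $Q=P\cup N$ is Hausdorff, since $H$ separates $P\setminus N$ from $N\setminus P$. It is an exact symplectic manifold, with form $d\lambda$ and cylindrical end $N$.

The subset $\{H\leq e\}$ of $Q$ is not compact, but $\{H\leq e,\ \rho\leq\frac14\}$ is, being closed and bounded in $\widehat V\times\widehat\Sigma_-$. We call the remainder
$$
\{H\leq e,\ \rho>\tfrac14\}\subset Q
$$
the \emph{hole}.

\subsection{Compatible almost complex structure}

\begin{lemma}\label{barrier}
There is a compatible almost complex structure $J_Q$ on $Q$, cylindrical on $[1,\infty)\times M$, with the following property. Let $u:S\to Q$ be a compact connected $J_Q$-curve with nonempty boundary. If $\rho\leq\frac14$ on $u(\partial S)$, then $\rho\leq\frac14$ on $u(S)$.
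\end{lemma}

\begin{proof}
On $\{\rho>0\}$ we have $d\lambda=dx\wedge\alpha_++x\,d\alpha_++d\lambda_\pm$. There, the plane field $\zeta=\ker\alpha_+\subset TY_+$ is symplectic, with symplectic complement $\ker d\alpha_+$. On $\{0<\rho<\frac12\}$, consider also the plane field
$$
E=\big\langle\,\partial_x,\ R_+-\rho\,\psi'(y)\,\partial_\theta\,\big\rangle .
$$
Contracting $d\lambda$ with these two vectors gives $\alpha_+$ and $-dx+\rho\psi'dy=-\psi\,d\rho$. Hence $E$ is symplectic, its symplectic complement is $\ker(d\rho\wedge\alpha_+)\supset\zeta$, and $d\lambda|_E=\psi\,d\rho\wedge\alpha_+$.

By \eqref{overlap}, over $N$ both plane fields lie in $\xi_k=\ker dH\cap\ker\lambda$. There they are independent of $t$, as is the function $\min(\rho,\frac12)$. We can therefore choose a compatible $J_Q$ which is cylindrical for $t\geq1$, preserves $\zeta$ where $\rho\geq\frac14$, and preserves $E$ where $\frac14\leq\rho\leq\frac13$. (Choose it first on $\xi_k$ and then extend. The compatible complex structures preserving a given symplectic splitting form a contractible space.)

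Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\chi^{-1}(0)=[0,\frac14]$ and $\chi=1$ on $[\frac13,\infty)$. Then $\eta=\chi(\rho)\,\alpha_+$ is a smooth $1$-form on $Q$, and
$$
d\eta(v,J_Qv)=\frac{\chi'(\rho)}{\psi}\,|v_E|^2+\frac{\chi(\rho)}{x}\,|v_\zeta|^2\geq0,
$$
where $v_E$ and $v_\zeta$ are the orthogonal projections of $v$. If equality holds, then $\chi'(\rho)\,d\rho(v)=0$.

Since $\eta$ vanishes along $u(\partial S)$, Stokes' theorem gives $u^*d\eta=0$. So $\chi(\rho\circ u)$ is constant, and it is zero on $\partial S$.
\end{proof}

\subsection{Closed Reeb orbits}

The next lemma is the only place where we use that $k\geq3$, or any property of the flows of $R_\pm$. We regard loops in $M$ as loops in $Q$ by placing them in any level of $N$.

\begin{lemma}\label{orbits}
Let $k\geq3$. Let each of $\gamma_1,\gamma_2$ be a closed Reeb orbit of $\Lambda$ or a constant loop, and suppose that they are not both constant. If $\gamma_1$ is freely homotopic in $Q$ to the reverse of $\gamma_2$, then both lie over $C_-$.
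\end{lemma}

\begin{proof}
Collapsing the handles of $\Sigma_+$ gives a map $\widehat\Sigma_+\to\widehat\Sigma_-$ which is the identity on $\{y\geq1\}$. Together with the projection $\widehat V\to Y$, it defines a continuous map $Q\to Y\times\widehat\Sigma_-$. We compare the images of the two loops.

The Reeb field of $\Lambda$ is the Hamiltonian vector field of $H$,
$$
R=H_x\,R_\pm+H_y\,\partial_\theta ,
$$
whose coefficients are nonnegative and constant along orbits. Thus $\gamma_i$ represents $m_i\geq0$ times a component of $\Gamma$ in $H_1(\widehat\Sigma_-)$, where $m_i>0$ if $\gamma_i$ is an orbit with $H_y>0$. The only relations among the $k$ components of $\Gamma$ are the multiples of their sum. As $k\geq3$, it follows that $m_1=m_2=0$.

So each $\gamma_i$ is constant, or an $R_+$-orbit over $C_+$, or an $R_-$-orbit over $C_-$. Loops of the first two kinds represent nonnegative powers of the fiber class, which is central and of infinite order in $\pi_1(Y)$. Two such loops are opposite only if both are constant. Hence one of the $\gamma_i$ is of the third kind. Its projection to $X$ is a closed geodesic, so is not contractible. The other loop then has noncontractible projection too, and must also be of the third kind.
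\end{proof}

\section{No exact cobordism to a manifold with Giroux torsion}

From now on we assume that $k\geq3$, and that $(W,d\lambda)$ is an exact cobordism contradicting Theorem \ref{main}. After attaching a piece of symplectization to the concave end and rescaling, we have $\lambda|_M=\Lambda$.

\subsection{Capping the torsion domain}\label{cap}

\paragraph*{A normal form.} Choose a contact form for $\xi_0$ which equals $\lambda_{GT}$ on the torsion domain. (If the coorientations disagree, change the signs of $\beta_\pm$ and $\varphi$.) Extend the coordinates of the domain slightly beyond $r=0$ and $r=2\pi$. Near $r=0,\pi,2\pi$, the contact form is respectively
\begin{equation}\label{flat}
\beta_++\sin r\,d\varphi,\qquad \beta_-+\sin r\,d\varphi,\qquad \beta_++\sin r\,d\varphi,
\end{equation}
up to an error which vanishes along that hypersurface together with its first derivatives. Cut off the error, so that it is zero within distance $\delta$ of the hypersurface and unchanged beyond distance $2\delta$. This changes the form by $O(\delta)$ in the $C^1$-norm.

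By Gray stability, for small $\delta$ we may thus assume that $\xi_0=\ker\Lambda_0$, where $\Lambda_0$ equals \eqref{flat} within distance $\delta$ of $r=0,\pi,2\pi$, and has the shape
$$
\Lambda_0=f(r)\beta_++(1-f(r))\beta_-+\sin r\,d\varphi\qquad\text{for }0\leq r\leq2\pi .
$$

\paragraph*{The cut.} Complete $W$ at its convex end. The completion contains $[s_0,\infty)\times M_0$, with $\lambda=e^s\Lambda_0$, for some $s_0$. In the part of this end where $0<r<2\pi$, rotation in $\varphi$ is a free Hamiltonian circle action with Hamiltonian
$$
\mu=e^s\sin r .
$$
Fix $K>e^{s_0}$. In this part, delete $\{|\mu|>K\}$ and collapse the circle orbits in $\{\mu=\pm K\}$. This symplectic cut \cite{Ler} is a smooth symplectic manifold, with form $\omega$, in which the two level sets have become disjoint, properly embedded symplectic submanifolds $D_\pm$ of codimension $2$. Put $D=D_+\cup D_-$. Away from $D$ we have $\omega=d\lambda$. The restriction $\omega|_D$ is exact as well, with primitive $\lambda-\mu\,d\varphi$.

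Fix $T$ with $e^T\sin\delta>K$. For $s\geq T$, what remains over the torsion domain lies within distance $\delta$ of $r=0,\pi,2\pi$. There we can use $\mu$ as a coordinate in place of $r$, and
$$
\omega=d(e^s\beta_\pm)+d\mu\wedge d\varphi .
$$
The portion near $r=\pi$ is therefore a symplectic product
$$
U=[T,\infty)\times Y_0\times S^2,
$$
whose spheres have area $4\pi K$ and meet $D_\pm$ at their poles. We keep $U$ and discard the rest of $\{s>T\}$. The resulting manifold $W'$ has $U$ as its only noncompact part. Its boundary consists of $M$ and a nonempty closed hypersurface $B\subset\{s=T\}$, which is the complement of the torsion domain in $M_0$ with two copies of $Y_0\times\mathbb D^2$ attached.

\paragraph*{Convexity of $B$.} Define a $1$-form $\Lambda_B$ on $B$ as follows. Near $r=0$, on the region $|\mu|\leq K$, let
$$
\Lambda_B=e^T\beta_++h(\mu)\,d\varphi,
$$
where $h'>0$, $h=\mu$ near $-K$, and $h=\mu-K$ near $K$. This is smooth across $D_+$. Near $r=2\pi$ use the same formula with $(-\mu,-\varphi)$ in place of $(\mu,\varphi)$. Elsewhere let $\Lambda_B=\lambda|_B$.

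In the two modified regions, $\ker\Lambda_B$ is the sum of $\ker\beta_+\subset TY_0$ and the lift of $T\mathbb D^2$ along the Reeb direction of $\beta_+$. These planes are orthogonal for both $\omega$ and $d\Lambda_B$, and on each of them the two forms are positively proportional. Along $B$, choose an $\omega$-compatible $J$ which preserves $\ker\Lambda_B$ and, in the modified regions, both planes. Then $d\Lambda_B$ is positive on the complex lines in $TB$.

The forms $-ds\circ J|_{TB}$ and $\Lambda_B$ have the same kernel. Both are positive on the Reeb field $R_0$ of $\Lambda_0$, since $-e^sds(JR_0)=\omega(R_0,JR_0)$ and $\Lambda_B(R_0)=e^T$. Hence $B$ is $J$-convex. Note also that along $B\cap D$ this $J$ preserves $TD$, which is the symplectic complement of $T\mathbb D^2$.

\subsection{Some facts about holomorphic spheres}

For $L>3$, let
$$
Z=\{H\leq e^L\}\cup_M W',
$$
where the first piece is a subset of $Q$ and is given the Liouville form $e^{-L}\lambda$. The symplectic form $\omega$ of $Z$ is exact on $Z\setminus D$. Call a compatible $J$ on $Z$ \emph{admissible} if:
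\begin{itemize}
\item it equals $J_Q$ on the first piece;
\item along $B$ it is as chosen above;
\item on $U$ it is the product of a cylindrical structure for $\beta_-$ and a complex structure on $S^2$;
\item it preserves $TD$.
\end{itemize}
These conditions are consistent where they overlap, so admissible structures exist.

Let $A$ be the homology class of a \emph{fiber} $\{pt\}\times S^2\subset U$. Then
$$
A\cdot D_\pm=1,\qquad c_1(A)=2,\qquad \omega(A)=4\pi K,
$$
and the last number is independent of $L$. For admissible $J$, every nonconstant $J$-sphere $u$ has the following properties.

\begin{itemize}
\item[\textbf{(A)}] \emph{It meets $D$ in a finite nonempty set, with positive indices.} Indeed, $\omega$ is exact both on $D$ and on its complement, so neither can contain $u$.

\item[\textbf{(B)}] \emph{It is disjoint from $B$}, by convexity.

\item[\textbf{(C)}] \emph{If it meets $\{s>T\}$, or lies in $U$, then it covers a fiber.} In the first case, the subharmonic function $e^s\circ u$ attains a maximum, so it is constant and $u$ lies in $U$. The projection of $u$ to the exact manifold $[T,\infty)\times Y_0$ is then constant.
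\end{itemize}

The fibers are regular, since their normal Cauchy--Riemann operator is the standard $\bar\partial$ on a trivial bundle.

\subsection{Holomorphic spheres avoid the hole}\label{hole}

\begin{prop}\label{confine}
If $L$ is large enough, then for every admissible $J$, no $J$-sphere in the class $A$ meets the hole.
\end{prop}

\begin{proof}
Suppose that, for a sequence $L\to\infty$, there is such a sphere $u$ through a point of the hole. We omit the index of the sequence. Over the neck $[1,L]\times M$, write $u=(a,w)$.

\medskip\noindent\textbf{Step 1. A level which nearly consists of Reeb orbits.} For a regular value $c\in(1,L)$ of $a$, let $S_c=u^{-1}\{H\leq e^c\}$. By Stokes' theorem,
$$
0\leq\int_{\partial S_c}w^*\Lambda=e^{L-c}\int_{S_c}u^*\omega\leq e^{L-c}\omega(A).
$$
The first integral is nondecreasing in $c$, because $w^*d\Lambda\geq0$. Comparing with regular values close to $L$, we get
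\begin{equation}\label{energy}
\int_{\partial S_c}w^*\Lambda\leq\omega(A)\qquad\text{and}\qquad\int_{\{1<a<L\}}w^*d\Lambda\leq\omega(A).
\end{equation}

The Cauchy--Riemann equation gives $w^*\Lambda=-da\circ j$. So at a regular point of $a$, the level curve has a unique tangent vector $\partial_\tau$ for which $\dot w=dw(\partial_\tau)$ satisfies $\Lambda(\dot w)=1$. This vector gives the boundary orientation of $\partial S_c$. The basis $(-j\partial_\tau,\partial_\tau)$ is dual to $(da,w^*\Lambda)$, and $\dot w-R$ is the component of $\dot w$ in $\xi_k$. Hence
$$
w^*d\Lambda=|\dot w-R|^2\,da\wedge w^*\Lambda ,
$$
for the metric on $M$ defined by $\Lambda$ and $J_Q$. By \eqref{energy} and the theorems of Fubini and Sard, some regular value $c\in(3,L)$ satisfies
\begin{equation}\label{almost}
\int_{\partial S_c}|\dot w-R|^2\,d\tau\leq\frac{\omega(A)}{L-3}.
\end{equation}
Fix this $c$, and let $S$ be a component of $S_c$ whose image meets the hole.

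\medskip\noindent\textbf{Step 2. $S$ is a disk or an annulus.} Since $u$ meets $D$, we have $S\neq S^2$. Each boundary circle $\sigma$ of $S$ bounds its own complementary disk $\Delta\subset S^2$. If $u(\Delta)$ missed $D$, Stokes' theorem would give
$$
0\leq\int_\Delta u^*\omega=-e^{c-L}\int_\sigma w^*\Lambda<0 .
$$
So each of these disks contains a point of $u^{-1}(D)$. By \textbf{(A)}, there are only two such points.

\medskip\noindent\textbf{Step 3. Passing to the limit.} Let $\ell_i$ denote the integrals of $w^*\Lambda$ over the one or two boundary circles of $S$. They are at most $\omega(A)$, by \eqref{energy}. As $S$ is connected and reaches the hole, its image meets $\{c-1\}\times M$. Up to translation, the region $(c-2,c)\times M$ with the data $(e^{L-c}\omega,J_Q)$ is independent of $c$ and $L$. So monotonicity gives a constant $\hbar$, independent of $L$, with
$$
\sum_i\ell_i=e^{L-c}\int_Su^*\omega\geq\hbar>0 .
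$$

Parametrize the boundary loops as $w_i:\mathbb R/\mathbb Z\to M$, proportionally to $\tau$. By \eqref{almost},
$$
\|w_i'-\ell_iR(w_i)\|_{L^2}^2\leq\frac{\omega(A)^2}{L-3}\longrightarrow0 .
$$
In particular the $w_i$ are bounded in $W^{1,2}$, and so are equicontinuous. Pass to a subsequence along which the number of circles is constant, $\ell_i\to\ell_i^\infty$, and $w_i\to\gamma_i$ uniformly. Embedding $M$ in a Euclidean space and integrating, we find that $\gamma_i'=\ell_i^\infty R(\gamma_i)$. Thus $\gamma_i$ is a closed Reeb orbit if $\ell_i^\infty>0$, which holds for at least one $i$, and is constant otherwise. If $S$ is a disk, let $\gamma_2$ be a constant loop.

For large $L$, each $w_i$ is homotopic to its limit. The map $u|_S$ then shows that $\gamma_1$ is homotopic in $Q$ to the reverse of $\gamma_2$. By Lemma \ref{orbits}, both loops lie over $C_-$. This is an open condition, so for large $L$ it also holds for $u(\partial S)$, and therefore $\rho=0$ there. By Lemma \ref{barrier}, $\rho\leq\frac14$ on $u(S)$. This contradicts the fact that $u(S)$ meets the hole.
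\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Fix $L$ as in Proposition \ref{confine}. By that proposition and \textbf{(C)}, for any admissible $J$, a sphere in the class $A$ either is a fiber or lies in the compact set
\begin{equation}\label{compact}
\{H\leq e,\ \rho\leq\tfrac14\}\ \cup\ ([1,L]\times M)\ \cup\ \big(W'\setminus\{s>T\}\big).
\end{equation}

By \textbf{(A)}, a stable map of genus zero in the class $A$ has either one nonconstant component or two. In the second case, their intersection numbers with $(D_+,D_-)$ are $(1,0)$ and $(0,1)$, and we speak of a \emph{nodal pair}. All these components are simple, since each has intersection number $1$ with $D_+$ or $D_-$. The two spheres in a nodal pair have distinct images, and by \textbf{(C)} neither lies in $U$.

Let $O=\operatorname{int}W'\setminus(D\cup U)$. A nonconstant sphere $u$ which misses $O$ lies in $U$. Indeed, by \textbf{(A)} and \textbf{(B)}, the open set $u^{-1}(\operatorname{int}W')$ is then nonempty and differs from the closed set $u^{-1}(U)$ by finitely many points, so both are all of $S^2$.

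Perturb $J$ generically in $O$, which keeps it admissible. Then all spheres in the class $A$ are regular. The space $\mathcal M$ of such spheres with one marked point, modulo reparametrization, is a manifold of dimension $2c_1(A)+2=6$. The nodal pairs form a manifold of dimension $2$, so the points lying on them are covered by the smooth image of a $4$-manifold.

By \textbf{(C)}, the evaluation map $\operatorname{ev}:\mathcal M\to Z$ is a diffeomorphism over a neighbourhood of any point $z_0$ with $s>T$ on a fiber in the class $A$. Join $z_0$ to a point $z_1\in B$ by an embedded arc $I\subset W'$. For instance, descend along $r=\pi$ to $s=s_0$, cross to $r=0$, and ascend to $B$. After a small perturbation, $I$ is transverse to $\operatorname{ev}$ and misses all nodal pairs, since $1+4<6$.

Then $\operatorname{ev}^{-1}(I)$ is a $1$-manifold with boundary $\operatorname{ev}^{-1}(z_0)\cup\operatorname{ev}^{-1}(z_1)$. Its spheres are fibers through $I$ or lie in the set \eqref{compact}, so Gromov compactness applies to them. Any limit meets $I$, and hence is not a nodal pair. Therefore $\operatorname{ev}^{-1}(I)$ is compact.

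However, $\operatorname{ev}^{-1}(z_0)$ is a single point, and $\operatorname{ev}^{-1}(z_1)$ is empty by \textbf{(B)}. A compact $1$-manifold has an even number of boundary points, so the cobordism $W$ cannot exist. \qed

\begin{remark}
The genera of $\Sigma_\pm$ play no role. If both are positive, collapse the handles of both surfaces in the proof of Lemma \ref{orbits}; the rest of the argument is unchanged.
\end{remark}

\end{document}
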